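# Clock Auctions under Pairwise Conflicts

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by markets such as spectrum licensing, we study welfare maximization by ascending clock auctions when the only constraints are conflicts between pairs of bidders. Equivalently, we study combinatorial auctions with known single-minded bidders. For arbitrary downward-closed constraints, the best approximation ratio of randomized or Bayesian clock auctions was recently shown to be $\Theta(\log n/\log\log n)$. For pairwise conflicts, to our knowledge, only constant lower bounds were known. Can a clock auction guarantee a constant fraction of the optimal welfare in these simpler markets?

Our first main result answers this question negatively:

- We construct conflict graphs on $n$ bidders on which every clock auction loses a factor $\Omega\big(\sqrt{\log n}/(\log\log n)^{3/2}\big)$.
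- The bound holds for randomized, computationally unbounded auctions that know the bidders' independent value distributions.

Our second main result is a general reduction. Any downward-closed market can be converted into a market with a *perfect* conflict graph while preserving the loss of clock auctions up to a factor of 4. Thus the loss is unbounded even where the VCG auction runs in polynomial time.

## 1 Introduction

Deferred-acceptance clock auctions were introduced by Milgrom and Segal [MS20]. They are obviously strategyproof [Li17], and they never ask a winner to reveal her value. We use the sale of broadcast licenses as a running example (see Section 2.1 for the formal setup). Each of $n$ stations has a private value for a license, and some pairs of stations interfere. The seller gradually raises a personal price for each station, and a station leaves for good when its price exceeds its value. At the end, the seller licenses a non-interfering set of the remaining stations. The goal is to maximize their total value.

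The difficulty is that the seller can learn a value only by risking the loss of its owner. Dütting, Gkatzelis, and Roughgarden [DGR17] showed that deterministic prior-free clock auctions can lose a factor $\log^{1-\epsilon}n$ for every constant $\epsilon>0$. Christodoulou, Gkatzelis, and Schoepflin [CGS22] gave an $O(\log n)$-approximation for all downward-closed constraints. On the simplest hard instances, however, a coin flip removes the difficulty:

**Example 1.1.** One station interferes with all the others, and there is no other interference. This is the constraint behind the lower bound of [DGR17]. A seller who flips a coin and serves one of the two sides for free obtains half of the optimal welfare.

Feldman, Gkatzelis, Gravin, and Schoepflin [FGGS25] therefore studied randomized and Bayesian clock auctions. They proved an $O(\log\log k)$ upper bound for constraints with $k$ maximal sets, and a constant lower bound. Very recently, [TAB26] determined the optimal ratio for general downward-closed constraints to be $\Theta(\log n/\log\log n)$.

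General downward-closed constraints are far more expressive than interference. A set system can take exponentially many bits to describe, whereas a conflict graph takes at most $n^2$. Moreover, in a graph any bidder can be added to any solution by evicting her neighbors. Graphs are also the constraints of a basic auction problem, namely combinatorial auctions in which each bidder wants one publicly known bundle. This leads to our main question:

> *With randomization or prior information, can a clock auction achieve a constant approximation on every conflict graph?*

Our approach has a parallel in the work of Rubinstein and Zhao [RZ22] on budget-feasible mechanisms. They view an allocation rule, even one that depends on the other bids, as a *lottery over posted prices*. They then look for a market on which no lottery beats a single price, and they use geometrically spaced groups of sellers to make one market hard at many scales at once. For adaptive clocks, we build a market with many equally profitable prices, on which every clock auction behaves like a lottery over those prices while the optimum collects all of them.

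### 1.1 Main result I: a polylogarithmic lower bound

**Theorem 1.2.** For every sufficiently large $n$, there is a conflict graph on $n$ bidders with independent value distributions on which the expected optimal welfare is
$$\Omega\left(\frac{\sqrt{\log n}}{(\log\log n)^{3/2}}\right)$$
times the expected welfare of any clock auction.

The same bound follows for randomized prior-free clock auctions, and for known single-minded bidders with at most $n^2$ items. The theorem rules out any constant ratio, and any ratio polynomial in $\log\log n$. It does not determine the exact exponent: the best upper bound we know for graphs is the general $O(\log n/\log\log n)$ of [TAB26].

#### Our construction in a nutshell

We start from a market with $d+1$ price levels and $2^{O(d\log d)}$ bidders. On a certain family of *admissible* solutions, the optimum is $\Omega(d)$ and every clock auction obtains $O(1)$ (Section 3).

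A graph cannot simply forbid the other solutions, but it can charge for them. We add *guards*, which are bidders who conflict with inadmissible choices. The guards must be valuable enough that the auction prefers to keep them, yet their value must itself be hard to collect. We achieve both by making each group of guards a collection of scaled-down copies of the market built so far, and repeating this $O(d\log d)$ times (Section 4).

Every repetition multiplies the size of the graph by the number of guard groups, so we cannot afford one group per admissible solution. Instead, each group checks a small piece of a probabilistically checkable proof of admissibility. This needs only $2^{O(d\log^2 d)}$ groups (Section 5).

Several ingredients have precedents. Letting large values determine which small values are usable follows the big-decisions-first principle of Rubinstein and Singla [RS26]. Turning the local views of a proof into a graph is the construction of Feige, Goldwasser, Lovász, Safra, and Szegedy [FGL+96]. The counting in Lemma 3.1 is the standard existence argument for samplers. Section 3 on its own implies the $\Omega(\log n/\log\log n)$ bound for general set systems, which is due to [TAB26] and which we do not claim. We build our own market because the guards need a local and succinct description of it.

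### 1.2 Main result II: perfect graphs

If the size of the graph is not a concern, guards can enforce any constraint, and the resulting graph is highly structured.

**Theorem 1.3.** Suppose that every clock auction loses a factor at least $\rho$ on some downward-closed market with independent, finitely supported values. Then every clock auction loses a factor at least $\rho/4$ on some such market whose constraint is a perfect conflict graph. Moreover, there are perfect conflict graphs on $n$ bidders on which the loss is $\Omega(\log\log n/\log\log\log n)$.

On perfect graphs, a maximum-weight independent set can be found in polynomial time [GLS81], so the VCG auction is both optimal and computationally efficient. The loss in Theorem 1.3 is therefore caused entirely by the clock format.

## 2 Preliminaries

### 2.1 Problem setup

A *market* consists of a set of bidders, a downward-closed family of feasible sets, and independent nonnegative values $v_i$ with finite supports. We write $v(I)=\sum_{i\in I}v_i$. In a *conflict market*, the feasible sets are the independent sets of a graph. Such a market is a combinatorial auction with known single-minded bidders: create one item per edge, and let each bidder want her incident edges and one private item.

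**Clock auctions.** All bidders start active at price zero. The auction adaptively raises individual prices. A bidder stays active as long as her price is at most her value, and otherwise exits permanently. Finally, the auction serves a feasible set of active bidders.

Let $\mathrm{OPT}(\mathcal M)$ be the expected optimal welfare of a market $\mathcal M$. Let $\mathrm{CLK}(\mathcal M)$ be the largest expected welfare of a clock auction that knows $\mathcal M$. The *gap* of $\mathcal M$ is $\mathrm{OPT}(\mathcal M)/\mathrm{CLK}(\mathcal M)$.

Randomization does not increase $\mathrm{CLK}$, since we can fix the best outcome of the coins. By averaging over the value profiles, a lower bound on the gap is also a lower bound on the worst-case ratio of every randomized prior-free clock auction.

### 2.2 Strategies

Let $w_0<w_1<\cdots$ be the support of bidder $i$. Her *level* $\sigma_i$ starts at $0$. A *query* to an active bidder at a non-maximal level $s$ asks whether $v_i\ge w_{s+1}$. If so, her level becomes $s+1$. Otherwise she exits, and we set $\sigma_i=\infty$. A *strategy* is a deterministic adaptive sequence of queries, together with a rule for stopping.

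Every deterministic clock auction can be simulated by a strategy. To answer an offer of price $p$, query the bidder until she exits or reaches a support point that is at least $p$. (If there is no such point, the answer is already known.) Every bidder who is active in the auction is active in the simulation. Conversely, every strategy can be run as a clock auction.

For an active bidder at level $s$, write $\bar v_i=\mathbb E[v_i\mid v_i\ge w_s]$. Let $\mathrm{Val}$ be the maximum of $\bar v(I)$ over feasible sets $I$ of active bidders.

**Observation 2.1.** Given the history of a strategy, the values are independent, and an active bidder at level $s$ has her prior conditioned on $v_i\ge w_s$. Hence $\mathrm{CLK}$ is the maximum over strategies of the expected final $\mathrm{Val}$.

*Proof.* The profiles that produce a given history form a product set, and its factor for an active bidder at level $s$ is $\{v_i\ge w_s\}$. ∎

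## 3 A market on which every auction is a price lottery

### 3.1 Construction

Let $d$ be a sufficiently large integer, and set
$$\epsilon=\frac1d,\qquad R=d,\qquad M=d^{10},\qquad q=\frac1{MR},\qquad B=\lceil150\,d\ln^2d\rceil .$$
For $0\le j\le d$, set $n_j=M^{d+1-j}$ and $w_j=1/n_j$.

**Bidders and values.** Take $M$ complete $M$-ary trees of height $d$, and call their vertices *positions*. There are $n_j$ positions of height $j$. A bidder consists of a leaf, together with a *label* in $[R]$ for each of the $d$ non-root positions on the path from that leaf to its root. There are $N=n_0R^d$ bidders, and $\ln N\le12d\ln d$.

The values are i.i.d. on $\{w_0,\dots,w_d\}$ with $\Pr[v_i\ge w_j]=q^j$. Let $V_j=\{i:v_i\ge w_j\}$. An active bidder at level $s$ satisfies
$$\bar v_i\le w_s\sum_{k\ge0}(Mq)^k\le2w_s.\tag{1}$$

**Cells and labelings.** A *cell* at a position $x$ of height $j$ is the set of bidders below $x$ who give prescribed labels to $x$ and its ancestors (roots carry no label). It has $q^{-j}$ members, so it contains one member of $V_j$ in expectation. For $j\ge1$, a cell $C$ splits into $MR$ subcells $C(m,f)$, according to the child $m\in[M]$ of $x$ and its label $f\in[R]$.

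A *labeling* assigns a label to every non-root position, and thereby selects one cell at every position. Let $U_j$ be the union of the $n_j$ selected cells of height $j$. Then $U_d\supseteq\cdots\supseteq U_0$, the set $U_d$ contains everyone, and $|U_0|=n_0$. For a fixed labeling, posting the price $w_j$ to $U_j$ earns expected revenue $n_jw_j=1$, whatever $j$ is.

**Admissible labelings.** We will fix a table $E:\{0,1\}^B\to[R]^M$ and functions $g_1,\dots,g_d$ with values in $\{0,1\}^B$.

A *move* $T_j$ at height $j\ge1$ assigns a *request* $(m_x,f_x)\in[M]\times[R]$ to every position $x$ of height $j$. Given the moves $T_d,\dots,T_j$, the *seed* of $x$ is
$$r_x=g_j(T_d,\dots,T_j,x).$$
The children of $x$ receive the labels $E(r_x)$, except that child $m_x$ receives the label $f_x$. Thus a move picks one subcell of each selected cell, and the remaining labels are a hash of all the moves so far.

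A sequence $(T_d,\dots,T_{j+1})$ is a *node* of height $j$. It determines the labels at heights $j$ and above, and hence a set $U_j$. Its *parent* is obtained by deleting its last move. A node $T$ of height $0$ is a *play*. It determines an *admissible* labeling and sets $U_j(T)$. The number of nodes of height $j<d$ is at most
$$(MR)^{2n_{j+1}}=\exp(22\,n_j\ln d/M),\tag{2}$$
and there is one node of height $d$.

### 3.2 Few nodes can be sheltered

An auction would like to test some bidders at a high price while sparing those it will need at lower prices. We choose the hash so that this is possible for very few nodes at a time.

Let $1\le j\le d$. A set $Y$ of bidders is *$j$-sparse* if, for every cell $C$ of height $j$, the *profile* $y(m,f)=|Y\cap C(m,f)|$ satisfies
$$\max_{m,f}y(m,f)\le d^2\qquad\text{and}\qquad\sum_m\max_fy(m,f)\le2M\ln d .$$
Subsets of $j$-sparse sets are $j$-sparse.

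Consider a node of height $j-1$ with set $U'$, whose parent has set $U$. We say that $Y$ *shelters* this node if
$$|Y\cap U'|>\frac{|Y\cap U|}{R}+3\epsilon n_{j-1}.$$

**Lemma 3.1.** There are $E$ and $g_1,\dots,g_d$, with each $g_j$ computed by a circuit of size $N^{O(1)}$, such that every $j$-sparse set shelters fewer than $N$ nodes of height $j-1$.

*Proof.*

**Choosing the table.** Call a seed $r$ *bad* for a profile $y\in\{0,\dots,d^2\}^{M\times R}$ if
$$\sum_my(m,E(r)_m)>\frac1R\sum_{m,f}y(m,f)+\epsilon M .$$
Choose $E$ uniformly at random. For a fixed profile, different seeds are bad independently. By Hoeffding's inequality, each is bad with probability at most $\exp(-2\epsilon^2M/d^4)=e^{-2d^4}$. The probability that some profile has at least $d^8$ bad seeds is therefore at most
$$(d^2+1)^{MR}\big(2^Be^{-2d^4}\big)^{d^8}\le\exp(3d^{11}\ln d-d^{12})<1 .$$
Fix a table for which this does not happen. For every profile, a uniformly random seed is now bad with probability at most $d^8/2^B\le2^{-B/2}$.

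**A sheltered node has many bad seeds.** Let $Y$ be $j$-sparse. The parent's set $U$ consists of $n_j$ cells. If the seed at a cell $C$ is not bad for its profile, then $C$ contributes at most
$$\frac{|Y\cap C|}{R}+\epsilon M+d^2\le\frac{|Y\cap C|}{R}+2\epsilon M$$
to $|Y\cap U'|$. The term $d^2$ accounts for the request. Any other cell contributes at most $2M\ln d$. Since $Mn_j=n_{j-1}$, a sheltered node has at least $k=\epsilon n_j/(2\ln d)$ bad seeds. For independent uniform seeds, this has probability at most
$$2^{n_j-Bk/2}\le2^{n_j(1-37\ln d)} .$$
By (2), there are at most $2^{32n_j\ln d}$ nodes of height $j-1$. The product of these two bounds is at most $1/4$.

**Choosing the hash functions.** We choose $g_d,\dots,g_1$ in this order. The input to $g_j$ has at most $N$ bits. Let $g_j$ be a uniformly random polynomial of degree less than $N^2$ over the field with $2^N$ elements, with its output truncated to $B$ bits. This function has a circuit of size $N^{O(1)}$, and its values are $N^2$-wise independent.

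The earlier choices fix the sets of all nodes of height $j$. Any $N$ distinct nodes of height $j-1$ use at most $N^2$ seeds, so these seeds are independent. Hence a fixed $j$-sparse set shelters at least $N$ nodes with probability at most $4^{-N}$. A union bound over the $2^N$ sets of bidders shows that a suitable $g_j$ exists. ∎

We fix these choices for the rest of the paper.

### 3.3 The optimum collects every price

**Lemma 3.2.** With probability at least $1-1/(2N)$, all of the following hold.

1. For $1\le j\le d$, the set $V_{j-1}$ is $j$-sparse.
2. For every node of height $j$ with set $U$, we have $|V_j\cap U|\le2n_j$, and at least $n_j/2$ of the cells of $U$ meet $V_j$.
3. For every labeling, admissible or not, and any $k$ positions of height $j\ge1$, the selected cells at these positions contain at most $6\ln d\,(k+n_j/d^2)$ members of $V_j$.

*Proof.* The number $y$ of members of $V_j$ in a cell of height $j$ is binomial with mean $1$. Hence $\mathbb E[e^y]\le e^{e-1}<6$. The counts for distinct cells of the same height are independent.

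For item 1, Markov's inequality gives $\Pr[y>d^2]\le6e^{-d^2}$. Also $\mathbb E[\exp(\max_fy(m,f))]\le6d$, so the second sparsity condition fails in a given cell with probability at most $(6/d)^M$. There are at most $2N$ cells in total.

For item 2, each cell meets $V_j$ with probability at least $1-1/e$. By Lemma A.1, a fixed node fails with probability at most $2e^{-n_j/30}$. We take a union bound using (2).

For item 3, by enlarging the set of positions it suffices to prove the bound $6k\ln d$ for $k\ge n_j/d^2$. There are at most $(ed^2)^k$ ways to choose the positions and $d^k$ ways to label them. There are at most $d^{2n_j/M}\le d^k$ ways to label all higher positions. For each choice, the count exceeds $6k\ln d$ with probability at most $6^kd^{-6k}$. So the failure probability for given $j$ and $k$ is at most $(6e/d^2)^k$, where $k\ge d^8$.

Since $n_j\ge d^{10}$ and $\ln N\le12d\ln d$, these probabilities sum to less than $1/(2N)$. ∎

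**Lemma 3.3.** $\mathbb E[\max_Tv(U_0(T))]\ge d/3$, where $T$ ranges over all plays.

*Proof.* Order the bidders by value, breaking ties in a fixed way. Build a play from the top down. In every selected cell, request the subcell that contains its highest bidder. By induction, the highest bidder of every selected cell belongs to $U_0$. On the event of Lemma 3.2, this gives $|U_0\cap V_j|\ge n_j/2$ for all $j$. With $w_{-1}=0$,
$$v(U_0)=\sum_{j=0}^d(w_j-w_{j-1})\,|U_0\cap V_j|\ge\frac{d+1}2\Big(1-\frac1M\Big)\ge\frac d2 .$$
This event has probability at least $2/3$. ∎

### 3.4 An auction must divide its weight among the prices

For a play $T$ and $1\le j\le d$, let $X_j(T)$ be the number of bidders in $U_{j-1}(T)$ whose final level is $j$. Posting $w_j$ with probability $x$ leaves $xn_j$ bidders of $U_j$ at that price in expectation. We therefore think of $X_j(T)/n_j$ as the weight that the auction puts on $w_j$. The next theorem says that, up to a constant, these weights form a lottery.

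**Theorem 3.4.** For every strategy, with probability at least $1-1/N$, the conclusions of Lemma 3.2 hold and every play $T$ satisfies
$$\sum_{j=1}^d\frac{X_j(T)}{n_j}\le11 .$$

*Proof.* A strategy makes at most $t^*=Nd$ queries, and we pad it with idle steps up to time $t^*$. Let $\sigma_i(t)$ be the level of bidder $i$ after $t$ steps, and define
$$Y_j(t)=\{i\in V_j:\sigma_i(t)\le j\}.$$
These are the bidders who could still end at level $j$. The set $Y_j(t)$ only shrinks with $t$. For $j\ge1$, it is the disjoint union
$$Y_j(t)=\{i:\sigma_i(t)=j\}\ \sqcup\ \big(Y_{j-1}(t)\cap V_j\big).\tag{3}$$
Call a node *flagged* at time $t$ if it, or one of its descendants, is sheltered by $Y_h(t)$, where $h$ is the height of the sheltered node.

**Two concentration bounds.** We claim that, except with probability $1/N$, the conclusions of Lemma 3.2 hold together with the following for all $t$ and all $j\ge1$:

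- **(a)** Every node of height $j$, with set $U$, has $|Y_{j-1}(t)\cap V_j\cap U|\ge q\,|Y_{j-1}(t)\cap U|-\epsilon n_j$.
- **(b)** Every node of height $j-1$ that is flagged at time $t$, with set $U'$, has $|Y_{j-1}(t)\cap V_j\cap U'|\le4\epsilon n_j$.

Fix $j$ and $t$. Condition on the history up to time $t$ and on all the truncated values $\min\{v_i,w_{j-1}\}$. This determines $V_h$ and $Y_h(t)$ for $h\le j-1$, and hence the flagged nodes of height $j-1$. The profiles consistent with this information form a product set. Its factor for a member of $Y_{j-1}(t)$ is $\{v_i\ge w_{j-1}\}$. Thus the members of $Y_{j-1}(t)$ belong to $V_j$ independently with probability $q$.

We may assume that $V_0,\dots,V_{j-1}$ satisfy items 1 and 2 of Lemma 3.2. The conditioning determines whether they do, and their failure is already accounted for.

In (a), sparsity bounds the conditional mean by $q\cdot n_j\cdot R\cdot2M\ln d=2n_j\ln d$. By Lemma A.1, a given node fails with probability at most $\exp(-n_j/(4d^2\ln d))$. The number of nodes is bounded by (2).

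In (b), the conditional mean is at most $2qn_{j-1}=2\epsilon n_j$, so a given node fails with probability at most $\exp(-2\epsilon n_j/3)$. By Lemma 3.1, at most $dN$ nodes of height $j-1$ are flagged.

Since $n_j\ge d^{10}$, a union bound over these nodes and over $j$ and $t$ contributes less than $1/(2N)$. This proves the claim, and we now assume that its conclusions hold.

**Splitting each level at one time.** Fix a play, with sets $U_d,\dots,U_0$. For $1\le j\le d$, let $\tau_j$ be the first time $t$ at which, for some $h\le j-1$, the height-$h$ node of this play is sheltered by $Y_h(t)$. Set $\tau_j=t^*+1$ if there is no such time. Then $\tau_d\le\cdots\le\tau_1$. If $\tau_j\le t^*$, the height-$(j-1)$ node of the play is flagged at time $\tau_j$.

If $\tau_j=0$, then (b) gives $X_j\le4\epsilon n_j$. The remaining indices form a possibly empty interval $1\le j\le j_0$. For these, put $s_j=\tau_j-1$, and let $L_j$ be the number of bidders in $U_j$ at level $j$ at time $s_j$. We claim that
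$$X_j\le L_j+5\epsilon n_j .\tag{4}$$
This is immediate if $s_j=t^*$. Otherwise, consider a bidder counted by $X_j$. At time $\tau_j$, she is either at level $j$ or in $Y_{j-1}(\tau_j)\cap V_j\cap U_{j-1}$. There are at most $L_j+1$ bidders of the first kind, because one step changes at most one level. By (b), there are at most $4\epsilon n_j$ of the second kind. This proves (4).

**Weight spent on one price is lost to the lower prices.** Let $z_j(t)=|Y_j(t)\cap U_j|/n_j$, which is non-increasing in $t$. For $1\le j\le j_0$, equation (3) and (a) give
$$z_j(s_j)\ge\frac{L_j}{n_j}+\frac{q\,|Y_{j-1}(s_j)\cap U_j|}{n_j}-\epsilon .$$
At time $s_j$, the height-$(j-1)$ node of the play is not sheltered. Since $qR/n_j=1/n_{j-1}$, the middle term is at least $z_{j-1}(s_j)-3\epsilon$.

Put $s_0=t^*$. Then $s_{j-1}\ge s_j$, so $z_{j-1}(s_j)\ge z_{j-1}(s_{j-1})$. Combining this with (4), we obtain
$$\frac{X_j}{n_j}\le z_j(s_j)-z_{j-1}(s_{j-1})+9\epsilon .$$
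These inequalities telescope, and $z_{j_0}\le2$ by item 2 of Lemma 3.2. Adding the indices with $\tau_j=0$ gives $\sum_jX_j/n_j\le2+9\epsilon d=11$. ∎

## 4 Enforcing constraints with guards

We now show how to convert a penalty for breaking a constraint into actual conflicts.

**Definition 4.1.** A *guard system* for a conflict market $H$ consists of:

- finitely many *posts* $a$, with positive weights $\pi_a$ summing to $1$;
- a finite set of *states* for each post;
- a symmetric conflict relation, which joins any two states of the same post, and may also join other pairs of states, or a state and a bidder.

A *configuration* $(I,J)$ is an independent set $I$ of $H$ and a set $J$ of states, with no conflict inside $I\cup J$. Its *vacancy* $\eta(J)$ is the total weight of the posts that have no state in $J$.

For $\gamma,\alpha,\beta>0$, the system is *$(\gamma,\alpha,\beta)$-good* if it has the following two properties.

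- **Completeness.** $\mathbb E\big[\max\{v(I):(I,J)\text{ is a configuration with }\eta(J)=0\}\big]\ge\gamma$.
- **Soundness.** At the end of every strategy on $H$,
$$\mathbb E\big[\max\{\bar v(I)-\beta\eta(J):(I,J)\text{ is a configuration with }I\text{ active}\}\big]\le\alpha .$$

We first check that an auction gains little by interleaving its work on independent markets.

**Lemma 4.2.** Let $G$ be a market in which every feasible set always has value at most $b$. Run any strategy on a collection of independent bidders that includes $L$ copies of $G$. Let $\mathrm{Val}_c$ be the final $\mathrm{Val}$ of copy $c$, computed within that copy. Then
$$\Pr\Big[\frac1L\sum_c\mathrm{Val}_c>\mathrm{CLK}(G)+1\Big]\le e^{-2L/b^2}.$$

*Proof.* Let $\lambda=4/b^2$. For a vector $\sigma$ of levels in $G$, let $\Psi(\sigma)$ be the maximum of $\mathbb E[e^{\lambda\mathrm{Val}}]$ over all ways to continue from $\sigma$.

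Stopping is one way to continue, so $\Psi(\sigma)\ge e^{\lambda\mathrm{Val}(\sigma)}$. Making any particular query is another, so no query increases $\Psi$ in expectation. A query changes at most one copy. By Observation 2.1, the product of $\Psi$ over the copies is therefore a supermartingale.

Under any strategy on $G$, the final $\mathrm{Val}$ lies in $[0,b]$ and has mean at most $\mathrm{CLK}(G)$. By Hoeffding's lemma, the initial value of $\Psi$ is at most $\exp(\lambda\,\mathrm{CLK}(G)+\lambda^2b^2/8)$. Markov's inequality now bounds the probability by $\exp(L(-\lambda+\lambda^2b^2/8))=e^{-2L/b^2}$. ∎

**Theorem 4.3.** Suppose $H$ has $N$ bidders, whose total value is always at most some $b_0\ge2$. Suppose $H$ has a $(\gamma,\alpha,\beta)$-good guard system with $S$ states in total, and let $W=\lceil\beta\rceil$. Then there is a conflict market with gap at least $\gamma/(\alpha+3)$ whose number of bidders $n$ satisfies
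$$\log n=O\big(\log N+W\log(b_0WS)\big).$$

*Proof.* Let $b=Wb_0$ and $L=\lceil b^2\ln(bS)\rceil$.

**Construction.** Let $G_0$ be the empty market. We obtain $G_u$ from $G_{u-1}$ as follows. Take one copy of $H$. For each state $s$ of each post $a$, add a *group* consisting of $L$ disjoint copies of $G_{u-1}$, with all values multiplied by $\pi_a/L$. All copies have independent values.

If two states conflict, join every bidder of one group to every bidder of the other. If a state conflicts with a bidder of $H$, join its whole group to that bidder.

An independent set of $G_u$ meets at most one group per post. By induction, its value is at most $ub_0$, which is at most $b$ for $u\le W$. The market $G_W$ has at most $N(2SL)^W$ bidders, which gives the size bound.

**The optimum gains $\gamma$ per round.** Using only the values in $H$, choose the best configuration $(I,J)$ with $\eta(J)=0$. Serve $I$, together with an optimal set in every copy in the groups of $J$. The values in these copies are independent of $J$, and the post weights sum to $1$. Therefore
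$$\mathrm{OPT}(G_u)\ge\gamma+\mathrm{OPT}(G_{u-1}).$$

**The auction gains at most $\alpha+2$ per round.** Fix a strategy on $G_u$, and let $A=\max\{\mathrm{CLK}(G_{u-1}),\beta\}+1$. For a state $s$, let $Z_s$ be the average of the unscaled final $\mathrm{Val}$ over the $L$ copies in its group. Let $Z=\max_sZ_s$. By Lemma 4.2,
$$\mathbb E[(Z-A)^+]\le bS\,e^{-2L/b^2}\le1 .$$

Consider any independent set of active bidders in $G_u$. Let $I$ be its part in $H$, and let $J$ be the set of states whose groups it meets. Then $(I,J)$ is a configuration. The total posterior value of the set is at most
$$\bar v(I)+(1-\eta(J))A+(Z-A)^+\ \le\ A+\big(\bar v(I)-\beta\eta(J)\big)+(Z-A)^+ .$$
Once we fix all values outside $H$, the strategy induces a strategy on $H$, so soundness applies. Taking the maximum over independent sets and then expectations gives
$$\mathrm{CLK}(G_u)\le\max\{\mathrm{CLK}(G_{u-1}),\beta\}+\alpha+2 .$$

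By induction, $\mathrm{OPT}(G_W)\ge W\gamma$ and $\mathrm{CLK}(G_W)\le\beta+W(\alpha+2)\le W(\alpha+3)$. ∎

## 5 Lower bounds for conflict graphs

### 5.1 Guards that read a proof

We now prove Theorem 1.2. Let $H$ have the bidders and values of Section 3, and join two bidders if they give different labels to a common position. The independent sets of $H$ are exactly the subsets of the sets $U_0$ of arbitrary labelings. The guards will penalize labelings that are far from admissible.

**Lemma 5.1.** The market $H$ has a $(d/3,\,27,\,\beta)$-good guard system with $\beta=\Theta(d\log d)$ and $2^{O(B)}$ states.

*Proof.*

**Reports.** A *report* at a position $x$ of height $j\ge1$ consists of labels for $x$ and its non-root ancestors (none if $x$ is a root), a request, and a seed. Through the table $E$, it also determines labels for the children of $x$. The report *excludes* every bidder below $x$ who disagrees with one of these labels.

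A play $T$ determines a report at every such position. None of these reports excludes a member of $U_0(T)$. Moreover, a bidder below $x$ who is not excluded by the report of $T$ at $x$ belongs to $U_{j-1}(T)$.

**Encoding a play.** Write each report as a string of a common length $B'=O(B)$, and encode it with the Hadamard code of length $2^{B'}$. The encodings of distinct reports differ in half of their bits.

The *word* of a play concatenates, for every position $x$ of height $j\ge1$, $M^{j-1}$ copies of the encoded report at $x$. Since $n_jM^{j-1}=M^d$, the segment belonging to $x$ is a $1/(dn_j)$ fraction of the word.

A circuit of size $2^{O(B)}$ decides whether a string is the word of a play. It reads the requests from the string, computes the seeds and labels using the functions $g_j$ and the table $E$, and compares the resulting word with the string. Here we use Lemma 3.1 and $N=2^{O(B)}$. Applying Lemma A.2 to this circuit gives a system of $K=2^{O(B)}$ constraints on the bits of the word and on auxiliary variables.

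**The guard system.** There are two kinds of posts.

- Each position of height $j\ge1$ has a post of weight $1/(2dn_j)$. Its states are the reports at that position. Such a state assigns values to the bits in the position's segment, and it conflicts with the bidders that the report excludes.
- Each constraint has a post of weight $1/(2K)$. Its states are the assignments to the constraint's variables that satisfy it.

Two states conflict if they belong to the same post or assign different values to some variable. There are $2^{O(B)}$ states in total.

**Completeness.** Given a play $T$, extend its word to an assignment that satisfies all the constraints. The induced states occupy every post and form a configuration with $U_0(T)$. Completeness with $\gamma=d/3$ follows from Lemma 3.3.

**Small vacancy implies closeness to a play.** Let $(I,J)$ be a configuration with vacancy $\eta$. Some assignment to all the variables agrees with every state in $J$. It violates at most a $2\eta$ fraction of the constraints. By Lemma A.2, its input bits are within relative distance $2\eta/\kappa$ of the word of some play $T$, where $\kappa\in(0,1]$ is an absolute constant.

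Call a position of height at least $1$ *wrong* if $J$ does not contain the report of $T$ at that position. Let $k_j$ be the number of wrong positions of height $j$.

The segments of positions with vacant posts make up at most a $2\eta$ fraction of the word. Every other wrong position disagrees with the word of $T$ on half of its segment, so these segments make up at most a $4\eta/\kappa$ fraction. Therefore
$$\sum_{j=1}^d\frac{k_j}{n_j}\le\frac{6d\eta}{\kappa}.\tag{5}$$

**Soundness.** Fix a strategy, and suppose that the event of Theorem 3.4 holds. Take any configuration $(I,J)$ with $I$ active, and let $T$ be the play found above. We split $\sum_{i\in I}w_{\sigma_i}$ into three parts.

- Bidders at level $0$ contribute at most $|I|\,w_0\le n_0w_0=1$.
- A bidder at level $j\ge1$ whose height-$j$ position is not wrong belongs to $U_{j-1}(T)$. These bidders contribute at most $\sum_jX_j(T)/n_j\le11$.
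- Any other bidder at level $j$ belongs to $V_j$ and lies below a wrong position of height $j$. All of $I$ agrees with a single labeling. By item 3 of Lemma 3.2 and (5), these bidders contribute at most
$$6\ln d\sum_{j=1}^d\Big(\frac{k_j}{n_j}+\frac1{d^2}\Big)\le\frac{36\,d\ln d}{\kappa}\,\eta+1 .$$

By (1), we get $\bar v(I)\le26+\beta\eta$ with $\beta=72\,d\ln d/\kappa$. This holds for all such configurations simultaneously. The complementary event has probability at most $1/N$, and $\bar v(I)\le N$ always. Soundness with $\alpha=27$ follows. ∎

*Proof of Theorem 1.2.* Apply Theorem 4.3 to the system of Lemma 5.1, with $b_0=N$. We obtain a conflict market with gap at least $d/90$. The logarithm of its number of bidders is
$$O(\beta B)=O(d^2\log^3d).$$
Given $n$, we can therefore take $d=\Omega\big(\sqrt{\log n}/(\log\log n)^{3/2}\big)$ while using at most $n$ bidders. Adding isolated bidders of value zero brings the number to exactly $n$. ∎

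### 5.2 A single post yields a perfect graph

*Proof of Theorem 1.3.* Let $\mathcal M$ be a downward-closed market with $\mathrm{OPT}(\mathcal M)\ge\gamma$ and $\mathrm{CLK}(\mathcal M)\le\alpha$. Choose $b_0\ge2$ that always bounds the total value of its bidders.

**The guard system.** Let $H$ have the same bidders and values as $\mathcal M$, with no edges. Use a single post whose states are the maximal feasible sets of $\mathcal M$. A state $F$ conflicts with the bidders outside $F$.

Completeness is immediate. If the post is occupied, then $I$ is feasible in $\mathcal M$. If it is vacant, then $\bar v(I)-b_0\eta(J)\le0$. So the system is $(\gamma,\alpha,b_0)$-good.

Scaling the values so that $\mathrm{CLK}(\mathcal M)=1$, we may take $\alpha=1$ and $\gamma=\rho$. Theorem 4.3 then gives a conflict market with gap at least $\rho/4$.

**The graph is perfect.** The states form a clique and the bidders of $H$ form an independent set. Together they form a split graph, which is perfect. The graph $G_1$ is edgeless. For $u\ge2$, the graph $G_u$ arises from the split graph by substituting a disjoint union of copies of $G_{u-1}$ for each state. It is perfect by induction and Lemma A.3.

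**The quantitative bound.** Let $\mathcal M$ be the market of Section 3 whose feasible sets are the subsets of the sets $U_0(T)$, over all plays $T$. By Lemma 3.3, $\mathrm{OPT}(\mathcal M)\ge d/3$. By Theorem 3.4 and (1),
$$\mathrm{CLK}(\mathcal M)\le2(1+11)+1=25 .$$
Take $b_0=N$. There are at most $2^N$ states, so Theorem 4.3 gives gap at least $d/84$ with $\log n=O(N^2)$. Hence $\log\log n=O(d\log d)$. Adding isolated bidders preserves perfection, which completes the proof. ∎

For general conflict graphs, the optimal ratio of randomized and Bayesian clock auctions now lies between $(\log n)^{1/2-o(1)}$ and $O(\log n/\log\log n)$. Determining the exponent remains open.

## A Useful lemmata

**Lemma A.1 (Chernoff and Hoeffding bounds).** Let $X$ be a sum of independent Bernoulli variables with $\mathbb E[X]\le\mu$. Then, for $t>0$,
$$\Pr[X\ge2\mu]\le e^{-\mu/3}\qquad\text{and}\qquad\Pr[X\le\mathbb E[X]-t]\le e^{-t^2/(2\mu)}.$$
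A random variable $Z\in[0,b]$ satisfies $\mathbb E[e^{\lambda Z}]\le\exp(\lambda\mathbb E[Z]+\lambda^2b^2/8)$ for every real $\lambda$. Consequently, a sum of $k$ independent such variables deviates from its mean by at least $t$ in a given direction with probability at most $e^{-2t^2/(kb^2)}$.

**Lemma A.2 (Assignment testers [Din07, Section 9]; the notion is from [BGH+06, DR06]).** There are a constant $\kappa\in(0,1]$ and a finite alphabet $\Sigma$ with the following property. For every satisfiable Boolean circuit $\Phi$ of size $s$, there is a system of $s^{O(1)}$ constraints, each on at most two variables. The variables are the input bits of $\Phi$ and auxiliary variables over $\Sigma$. The system satisfies:

1. Every input accepted by $\Phi$ extends to an assignment that satisfies all the constraints.
2. If an input has relative Hamming distance $\delta$ from the set of accepted inputs, then every extension of it violates at least a $\kappa\delta$ fraction of the constraints.

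**Lemma A.3 (Substitution lemma [Lov72]).** Replace a vertex of a perfect graph by another perfect graph, and join all the new vertices to the neighbors of the replaced vertex. The resulting graph is perfect.
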